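\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainprime}{Theorem 1.1$'$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\ind}{ind}

\title{Realizing all distances in closed covers of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that whenever $n+1$ closed sets cover the sphere $S^n$, one of them contains a pair of points at every distance up to the diameter. This settles a conjecture of Hadwiger in all dimensions, and the number $n+1$ is best possible. In other words, the set in Hopf's covering theorem can be chosen independently of the distance.

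We then refine the result for transitive groups of isometries of the sphere. We also extend Hadwiger's covering theorem for Euclidean space to all finite-dimensional normed spaces and all Cartan--Hadamard manifolds.
\end{abstract}

\section{Introduction}

Let $n\geq1$, and let $S^n$ be the unit sphere of $\R^{n+1}$ with the angular distance. A subset of a metric space \emph{realizes} the distance $d$ if two of its points are at distance $d$, and \emph{omits} $d$ otherwise. A subset of $S^n$ \emph{realizes all distances} if it realizes every $d\in[0,\pi]$. Chord lengths lead to the same notion.

Suppose that $n+1$ closed sets cover $S^n$. By the theorem of Lusternik, Schnirelmann~\cite{LS} and Borsuk~\cite{Borsuk}, one of them realizes $\pi$. Hopf~\cite{Hopf} showed in 1944 that every $d\in[0,\pi]$ is realized by one of the sets, which may depend on $d$. In the same year Hadwiger~\cite{Hadwiger} proved that among $n+1$ closed sets covering Euclidean $n$-space, a single set realizes all distances. Hadwiger conjectured that this is also true on the sphere. We take the statement and its attribution from the opening paragraph of Larman's 1967 paper on the problem~\cite{Larman}, where it is described as unresolved. We know of no later solution. Here we prove the conjecture.

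\begin{theorem}\label{thm:main}
For every $n\geq1$ and every cover of $S^n$ by $n+1$ closed sets, one of the sets realizes all distances.
\end{theorem}

The number of sets cannot be increased. An inscribed regular simplex has $n+2$ facets, and none of their central projections contains an antipodal pair. As in the Lusternik--Schnirelmann theorem, open sets may be allowed too.

\begin{corollary}\label{cor:mixed}
The largest $k$ such that every cover of $S^n$ by $k$ sets, each open or closed, has a member realizing all distances is $k=n+1$.
\end{corollary}

A connected set containing an antipodal pair realizes all distances, but this observation gives only half of the right number. Ellis, Ivan, Leader and Mackay~\cite{EILM}, using results of Hopf and Shchepin, showed that a cover of $S^n$ by $k$ open sets must have a member containing a path with antipodal ends if and only if $k\leq n/2+1$. There is also a short argument for $n$ closed sets (Remark~\ref{rem:easy}), for which we claim no novelty. The difficulty lies in the last set.

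Hopf's theorem has been extended in several directions with the distance prescribed in advance. Akopyan, Karasev and Volovikov~\cite{AKV} treat maps between manifolds. Cherkashin and Voronov~\cite{CV} treat arbitrary covers of $S^n$ for $n\geq2$ and $d<\pi$. Theorem~\ref{thm:main} says that each set may be given a distance of its own.

\begin{mainprime}[Hopf's theorem with several distances]
Let closed sets $A_0,\ldots,A_n$ cover $S^n$, and let $d_0,\ldots,d_n\in[0,\pi]$. Then some $A_i$ realizes $d_i$.
\end{mainprime}

We derive these results from a statement that does not mention the numbers $d_i$. Write $B(z,t)$ for the closed ball with center $z$ and radius $t$. A \emph{continuum} is a nonempty compact connected set. A metric is \emph{geodesic} if any two points are joined by a path whose length equals their distance.

\begin{theorem}\label{thm:caps}
Let $\varrho$ be a geodesic metric on $S^n$ that induces the usual topology and satisfies $\varrho(-x,-y)=\varrho(x,y)$. Let closed sets $A_0,\ldots,A_n$ cover $S^n$. Then there are an index $i$, a number $t\geq0$, a point $z$, and a continuum $K$ containing $z$ and $-z$ such that
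\[
 B(z,t)\subset A_i\cap(-A_i),\qquad
 \varrho\bigl(y,A_i\cup(-A_i)\bigr)\leq t\quad\text{for all }y\in K.
\]
\end{theorem}

In Euclidean space much more is known. Raiskii~\cite{Raiskii} removed closedness from Hadwiger's theorem for $n\geq2$, and Larman and Rogers~\cite{LR} increased the number of sets. Those proofs use translates of finite Euclidean configurations. Our method needs neither such configurations nor any isometries of the space. Recall that a \emph{Cartan--Hadamard manifold} is a complete simply connected Riemannian manifold of nonpositive sectional curvature, such as hyperbolic space.

\begin{theorem}\label{thm:flat}
Let $X$ be a real normed space or a Cartan--Hadamard manifold of dimension $n$. If $n+1$ closed sets cover $X$, then one of them realizes every $d\geq0$.
\end{theorem}

\paragraph{Structure of the paper.}
Section~\ref{sec:degree} attaches an index modulo $2$ to certain symmetric open covers of the sphere. The index depends only on those components of a set that contain a point covered by no other set. Section~\ref{sec:thick} follows the index while all sets are thickened at the same speed, and proves Theorems~\ref{thm:caps} and~\ref{thm:main}. Section~\ref{sec:groups} replaces distances by orbits of pairs under a transitive group. Section~\ref{sec:flat} proves Theorem~\ref{thm:flat}.

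\section{An index of covers via local degrees}\label{sec:degree}

In this section $X$ is $S^n$ or $\R^n$, and \emph{bounded} means having compact closure. All degrees lie in $\F$. Let $W\subset X$ be bounded and open, let $f$ map $\overline W$ continuously to an affine $n$-space, and let $w\notin f(\partial W)$. We use the following standard properties of the Brouwer degree $\deg(f,W,w)$; see~\cite{Dold}.
\begin{itemize}
\item It vanishes if $w\notin f(W)$. It equals $1$ if $f$ is the identity and $w\in W$.
\item It is preserved by homeomorphisms of the source and target, and by deformations of $f$ and $w$ during which $w\notin f(\partial W)$.
\item It is additive: if disjoint open subsets $W_k$ of $W$ cover $f^{-1}(w)$, then it equals $\sum_k\deg(f,W_k,w)$.
\end{itemize}
The degree of a map between $n$-spheres is likewise the sum of the local degrees over any one point. By Borsuk's theorem~\cite{Borsuk}, a continuous map $S^n\to S^n$ commuting with $x\mapsto-x$ has odd degree.

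Let $\U=(U_0,\ldots,U_n)$ be an open cover of $X$. The \emph{private part} of $U_i$ is
\[
 E_i=X\setminus\bigcup_{j\neq i}U_j\subset U_i.
\]
The connected components of $U_i$ are open and path-connected. We call a component \emph{essential} if it meets $E_i$. A \emph{tuple} is a sequence $C=(C_0,\ldots,C_n)$ in which $C_i$ is a component of $U_i$. We put $W(C)=C_0\cap\cdots\cap C_n$. These open sets are disjoint for different tuples.

We pass from a cover to a map by a partition of unity, as is customary; see, for example,~\cite{Musin}. Let $\Delta\subset\R^{n+1}$ be the standard simplex, with vertices $e_0,\ldots,e_n$ and barycenter $b$. Choose a continuous map $p=(p_0,\ldots,p_n):X\to\Delta$ with $p_i=0$ outside $U_i$, and view it as a map to the affine hull of $\Delta$. If $W(C)$ is bounded, define the \emph{weight} of $C$ by
\[
 m(C)=\deg(p,W(C),b).
\]

\begin{lemma}\label{lem:weights}
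The weights are well defined and do not depend on $p$. They have the following properties.
\begin{enumerate}
\item[(a)] A bounded set contains $W(C)$ for only finitely many tuples of nonzero weight.
\item[(b)] If $m(C)\neq0$, then every $C_i$ is essential.
\item[(c)] Fix $i$ and components $C_j$, $j\neq i$, with bounded intersection. Then $\sum_{C_i}m(C_0,\ldots,C_n)=0$, where $C_i$ runs over all components of $U_i$.
\item[(d)] Let $\U'$ be an open cover with $U_i\subset U_i'$ for all $i$, and let $m'$ denote its weights. If $W(C')$ is bounded, then $m'(C')$ is the sum of $m(C)$ over the tuples with $C_i\subset C_i'$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\partial W(C)$ belongs to some $\partial C_i$. It therefore lies outside $U_i$, and $p_i$ vanishes there. Hence
\begin{equation}\label{eq:boundary}
 p(\partial W(C))\subset\partial\Delta,
\end{equation}
so $m(C)$ is defined. The allowed maps $p$ form a convex set, so they all give the same degree.

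The closed set $p^{-1}(b)$ is covered by the disjoint open sets $W(C)$. Each compact part of it meets only finitely many of them, which gives (a).

If $C_i$ is not essential, deleting it from $U_i$ leaves an open cover. We may then choose $p$ with $p_i=0$ on $C_i$, so that $b\notin p(W(C))$. This proves (b).

By additivity, the sum in (c) is $\deg(p,W,b)$ with $W=\bigcap_{j\neq i}C_j$. At each point of $\partial W$, some $p_j$ with $j\neq i$ vanishes. Along the ray $b+\lambda(b-e_i)$, $\lambda\geq0$, all these coordinates are positive, so the ray avoids $p(\partial W)$. The ray leaves $\Delta$, so the degree is zero.

Finally, a map $p$ allowed for $\U$ is allowed for $\U'$, and (d) follows by additivity.
\end{proof}

For the rest of this section let $X=S^n$, so that every tuple has a weight. For locally constant functions $u_i:U_i\to\F$, put
\[
 D(u_0,\ldots,u_n)=\sum_C m(C)\,u_0(C_0)\cdots u_n(C_n).
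\]
The sum is finite, and $D$ is multilinear. Parts (b), (c) and (d) of Lemma~\ref{lem:weights} give, in turn:
\begin{enumerate}
\item[(D1)] $D$ depends only on the restrictions of the $u_i$ to the private parts $E_i$;
\item[(D2)] $D=0$ if one of the $u_i$ is constant;
\item[(D3)] $D$ is unchanged when the $u_i$ are restricted to a smaller open cover.
\end{enumerate}

A set $V$ is \emph{symmetric} if $V=-V$, and a cover is symmetric if all its members are. The private parts of a symmetric cover are symmetric. A function $u$ with values in $\F$ is \emph{odd} on a symmetric set $V$ if $u(-x)=u(x)+1$ for $x\in V$. We say that a symmetric open cover is \emph{split} if there are locally constant functions $u_i:U_i\to\F$ with $u_i$ odd on $E_i$ for every $i$. For such a cover define
\[
 \ind\U=D(u_0,\ldots,u_n).
\]

\begin{lemma}[The index is well defined]\label{lem:index}
The value $\ind\U$ does not depend on the choice of the functions $u_i$.
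\end{lemma}

\begin{proof}
Averaging $p(x)$ and $p(-x)$, we may assume that $p(-x)=p(x)$. Then $m(-C)=m(C)$. Writing $h^*(x)=h(-x)$, we see that $D$ is unchanged when $*$ is applied to all its arguments.

We can change the functions one at a time. So it suffices to compare $u_0$ with another locally constant function $v_0$ that is odd on $E_0$, keeping $u_1,\ldots,u_n$ fixed. For every locally constant $h:U_0\to\F$,
\[
 D(h^*,u_1,\ldots,u_n)=D(h,u_1^*,\ldots,u_n^*)
 =D(h,u_1+1,\ldots,u_n+1)=D(h,u_1,\ldots,u_n).
\]
The second equality uses (D1), and the third uses multilinearity and (D2). Take $h=u_0(1+v_0)$. On $E_0$ we have $h^*=(1+u_0)v_0$, and hence $h+h^*=u_0+v_0$. By (D1),
\[
 D(u_0+v_0,u_1,\ldots,u_n)=D(h+h^*,u_1,\ldots,u_n)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\U$ be a symmetric open cover of $S^n$ with private parts $E_i$.
\begin{enumerate}
\item[(a)] If no $U_i$ has a symmetric component, then $\U$ is split and $\ind\U=1$.
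\item[(b)] Let $\U'$ be a symmetric open cover with $U_i\subset U_i'$ for all $i$. Suppose that, for each $i$, no symmetric component of $U_i'$ meets $E_i$. Then both covers are split and $\ind\U=\ind\U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The components of $U_i$ come in antipodal pairs. Let $u_i$ be $0$ on one member of each pair and $1$ on the other. Choose $p$ with $p(-x)=p(x)$, and put
\[
 \Phi_i(x)=(-1)^{u_i(x)+1}p_i(x)\quad(x\in U_i),\qquad
 \Phi_i(x)=0\quad(x\notin U_i).
\]
Then $\Phi=(\Phi_0,\ldots,\Phi_n)$ is a continuous map from $S^n$ to the sphere $\{y:\sum_i|y_i|=1\}$, and $\Phi(-x)=-\Phi(x)$. By Borsuk's theorem its degree is odd. The set $\Phi^{-1}(b)$ is covered by those $W(C)$ for which $u_i(C_i)=1$ for all $i$, and $\Phi=p$ on each of them. So the degree of $\Phi$ modulo $2$ is $D(u_0,\ldots,u_n)$.

(b) Define $u_i':U_i'\to\F$ in the same way on the pairs of nonsymmetric components, and let it be $0$ on the symmetric ones. By assumption $u_i'$ is odd on $E_i$, and $E_i$ contains the private part of $U_i'$. Thus the functions $u_i'$ compute $\ind\U'$, and their restrictions compute $\ind\U$. The two values agree by (D3).
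\end{proof}

\section{Thickening a closed cover}\label{sec:thick}

Suppose that $A_i$ omits $d_i$ and contains the caps of radius $t$ about $z$ and $-z$. Then the sphere of radius $d_i$ about $z$ misses the whole $t$-neighborhood of $A_i\cup(-A_i)$, and it separates $z$ from $-z$. (For a single forbidden distance, a color missing from a sphere of neighbors is also used in~\cite[Section~4]{CV}.)

Now replace every $A_j$ by the $t$-neighborhood of $A_j\cup(-A_j)$. A point that is still private is the center of just such a pair of caps. Hence no essential component becomes symmetric as $t$ grows, and the index cannot change. But the index is $1$ for small $t$ and $0$ for large $t$. We give the details in the setting of Theorem~\ref{thm:caps}.

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Assume that no suitable $i,t,z,K$ exist. Let $T$ be the diameter of $(S^n,\varrho)$. Put
\[
 f_i(x)=\varrho\bigl(x,A_i\cup(-A_i)\bigr),\qquad U_i(t)=\{x:f_i(x)<t\},
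\]
with $f_i=\infty$ if $A_i$ is empty. For $t>0$ the sets $U_i(t)$ form a symmetric open cover $\U(t)$. Denote its private parts by $E_i(t)$, and let
\[
 Q_i=\{(z,t)\in S^n\times[0,T]:B(z,t)\subset A_i\cap(-A_i)\}.
\]

In a geodesic metric, a closed ball of positive radius is the closure of the corresponding open ball. If $(z,t)$ is a limit of points of $Q_i$, then the closed set $A_i\cap(-A_i)$ contains $z$ and the open ball of radius $t$ about $z$. Hence $Q_i$ is compact. Moreover,
\begin{equation}\label{eq:deep}
 z\in E_i(t),\quad 0<t\leq T\qquad\Longrightarrow\qquad(z,t)\in Q_i.
\end{equation}
Indeed, the open ball of radius $t$ about such a point misses $A_j$ and $-A_j$ for all $j\neq i$. Both $(A_j)$ and $(-A_j)$ are covers, so this ball lies in $A_i\cap(-A_i)$, and so does its closure.

We shall twice use the fact that a sequence of continua in a compact metric space has a subsequence converging to a continuum in the Hausdorff metric.

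\medskip\noindent\textit{The first cover.}
We claim that for all small $\eta>0$, no $U_i(\eta)$ has a symmetric component. Otherwise there are an index $i$, numbers $\eta_k\to0$, and paths $\Gamma_k\subset U_i(\eta_k)$ with antipodal ends. A subsequence of the continua $\Gamma_k\cup(-\Gamma_k)$ converges to a symmetric continuum $K\subset A_i\cup(-A_i)$. By symmetry, $K$ meets both closed sets $A_i$ and $-A_i$. Being connected, it contains a point $z$ of their intersection, and it also contains $-z$. This is the conclusion of the theorem with $t=0$, contrary to our assumption.

\medskip\noindent\textit{One step of thickening.}
We claim that for all small $\eta>0$, all $i$, and all $(z,t)\in Q_i$, the component of $z$ in $U_i(t+\eta)$ is not symmetric. Otherwise there are an index $i$, numbers $\eta_k\to0$, points $(z_k,t_k)\in Q_i$, and paths from $z_k$ to $-z_k$ in $U_i(t_k+\eta_k)$. Along a subsequence, $(z_k,t_k)$ converges to some $(z,t)\in Q_i$ and the paths converge to a continuum $K$. Then $\pm z\in K$ and $f_i\leq t$ on $K$, again contrary to our assumption.

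\medskip\noindent\textit{The contradiction.}
Fix $\eta\in(0,T)$ for which both claims hold. The first claim and Lemma~\ref{lem:compare}(a) give $\ind\U(\eta)=1$. By \eqref{eq:deep}, the second claim and Lemma~\ref{lem:compare}(b), the covers $\U(t)$ and $\U(t+\eta)$ are split and have the same index whenever $0<t\leq T$. After finitely many steps we reach some $t>T$ with $\ind\U(t)=1$.

For this $t$ we have $U_i(t)=S^n$ whenever $A_i$ is nonempty. Every locally constant function on $S^n$ is constant, so (D2) gives $\ind\U(t)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:caps} to the angular metric $\varrho$, obtaining $i,t,z,K$. We show that $A_i$ realizes each $d\in[0,\pi]$.

Since $K$ is connected and contains $\pm z$, some $y\in K$ has $\varrho(z,y)=d$. Choose $a\in A_i\cup(-A_i)$ with $\varrho(a,y)\leq t$. Then $|\varrho(a,z)-d|\leq t$. Take a great semicircle from $a$ to $-a$ through $z$, and let $z'$ be its point at distance $d$ from $a$. We have $\varrho(z,z')\leq t$, so both $z'$ and $-z'$ belong to $A_i$. One of the pairs $\{a,z'\}$ and $\{-a,-z'\}$ therefore lies in $A_i$, and each of them is at distance $d$.
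\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixed}]
The simplex cover excludes $k\geq n+2$. Suppose that $A_0,\ldots,A_n$ cover $S^n$, that each is open or closed, and that $A_i$ omits $d_i$. By compactness, a closed set omitting $d_i$ has an open neighborhood omitting $d_i$. So we may assume that all the sets are open. Shrinking this open cover to a closed cover contradicts Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:easy}
For $n$ closed sets, Theorem~\ref{thm:caps} holds with $t=0$. Otherwise, taking $A_0=\varnothing$, the first claim above would give a cover of index $1$ with no tuples. For $n+1$ sets a positive $t$ may be necessary. Take a fine symmetric triangulation of $S^n$, and let $A_i$ be the union of the closed stars, in the second barycentric subdivision, of the barycenters of the $i$-faces. Each $A_i$ is symmetric and has only small components.
\end{remark}

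\section{Orbits of pairs under transitive groups}\label{sec:groups}

Distances classify the orbits of pairs of points under $\mathrm O(n+1)$. A smaller group has more orbits, and one member of the cover still meets a connected family of them.

\begin{theorem}\label{thm:groups}
Let $G\subset\mathrm O(n+1)$ be a closed subgroup that contains $-I$ and acts transitively on $S^n$. Let closed sets $A_0,\ldots,A_n$ cover $S^n$. Then there are an index $i$, a point $z$, and a continuum $K$ containing $\pm z$ such that for every $y\in K$ some $g\in G$ satisfies $gz,gy\in A_i$.
\end{theorem}

\begin{proof}
The orbit maps $g\mapsto gx$ are open and $S^n$ is connected, so the identity component $G_0$ is also transitive. Give $G_0$ a bi-invariant Riemannian metric, let $|g|$ be the distance from $g$ to the identity, and put
\[
 \varrho(x,y)=\min\{|g|:g\in G_0,\ gx=y\}.
\]
Since $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$, this is a metric. It induces the usual topology because the orbit maps are continuous and open. It is geodesic: if $g$ attains the minimum and $g(s)$ is a shortest path from the identity to $g$, then the path $g(s)x$ has length at most $|g|$. By linearity, $\varrho(-x,-y)=\varrho(x,y)$.

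Take $i,t,z,K$ from Theorem~\ref{thm:caps}. For $y\in K$ there is $g\in G_0$ with $|g|\leq t$ and $gy\in A_i\cup(-A_i)$. For the same $g$ we have $gz\in B(z,t)\subset A_i\cap(-A_i)$. Hence $g$ or $-g$ has the required property.
\end{proof}

Taking for $G$ the unitary group, or the unit quaternions acting on themselves on the left, gives two examples.

\begin{corollary}
If $2k$ closed sets cover the unit sphere of $\mathbb C^k$, then for one of them, $A$, the set of Hermitian products $\{\langle x,y\rangle:x,y\in A\}$ contains a continuum joining $1$ and $-1$. If four closed sets cover the group of unit quaternions, then for one of them, $A$, the set $\{x^{-1}y:x,y\in A\}$ contains a continuum joining $1$ and $-1$.
\end{corollary}

\section{Normed spaces and nonpositive curvature}\label{sec:flat}

Let $X$ be as in Theorem~\ref{thm:flat}, with metric $\varrho$. We identify $X$ with $\R^n$ carrying a norm $\|\cdot\|$. For a Cartan--Hadamard manifold, we use the exponential map at a base point and the norm of the tangent space. This map is a diffeomorphism that does not decrease distances, and all geodesics are minimizing; see~\cite{BH}. Thus in both cases
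\[
 \varrho(x,y)\geq\|x-y\|,\qquad\varrho(0,x)=\|x\|,
\]
and any two points lie on a \emph{line}, that is, a subset isometric to $\R$. Write $B_r=B(0,r)$.

In place of the index we count simplices that cover a point near the origin. Put $\gamma(\varepsilon)=(\varepsilon,\varepsilon^2,\ldots,\varepsilon^n)$. This curve meets each affine hyperplane in finitely many points. So, given $q_0,\ldots,q_n\in\R^n$, their convex hull either contains $\gamma(\varepsilon)$ for all small $\varepsilon>0$ or misses it for all small $\varepsilon>0$. Set $\omega(q_0,\ldots,q_n)=1$ in the first case and $0$ in the second. For any $n+2$ points,
\begin{equation}\label{eq:cocycle}
 \sum_{j=0}^{n+1}\omega(q_0,\ldots,\widehat{q_j},\ldots,q_{n+1})=0\quad\text{in }\F.
\end{equation}
Indeed, map the boundary of an $(n+1)$-simplex to $\R^n$, affinely on each facet, by sending its vertices to the $q_j$. For small $\varepsilon$, the point $\gamma(\varepsilon)$ avoids the affine hull of any $n$ of the $q_j$. The sum is then the degree of this map at $\gamma(\varepsilon)$, which is zero.

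\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Suppose that closed sets $A_0,\ldots,A_n$ cover $X$ and that $A_i$ omits $d_i>0$. After rescaling, all $d_i\leq1$. By compactness there is $\eta=1/N$, with $N$ a positive integer, such that
\begin{equation}\label{eq:gap}
 |\varrho(x,y)-d_i|>2\eta\qquad\text{for all $i$ and all }x,y\in A_i\cap B_{20}.
\end{equation}
Let $\U(t)$ be the cover by the sets $U_i(t)=\{x:\varrho(x,A_i)<t\}$, with private parts $E_i(t)$ and weights $m_t$. Call a component \emph{small} if its $\varrho$-diameter is at most $2$.

\medskip\noindent\textit{Small components.}
For $0<t\leq1$ we claim the following.
\begin{enumerate}
\item[(i)] Every essential component of $U_i(t)$ is small.
\item[(ii)] If $z\in E_i(t)\cap B_{10}$, then the component of $z$ in $U_i(t+\eta)$ is small.
\item[(iii)] Every component of $U_i(\eta)$ that meets $B_{10}$ is small.
\end{enumerate}
Let $z\in E_i(t)$. As in \eqref{eq:deep}, we have $B(z,t)\subset A_i$. Put $\delta=0$ for (i) and $\delta=\eta$ for (ii). If the component of $z$ in $U_i(t+\delta)$ is not small, it contains a point at distance exactly $d_i$ from $z$. So some $a\in A_i$ has $|\varrho(a,z)-d_i|<t+\delta$. Moving $z$ by at most $t$ along a line through $a$ and $z$, we find $z'\in A_i$ with $|\varrho(a,z')-d_i|\leq\delta$. In case (i), this means that $A_i$ realizes $d_i$. In case (ii), both $a$ and $z'$ lie in $B_{20}$, contrary to \eqref{eq:gap}.

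If (iii) fails, then $U_i(\eta)$ contains a point of $B_{10}$ and a point at distance $d_i$ from it. Points of $A_i$ within $\eta$ of these two contradict \eqref{eq:gap}.

\medskip\noindent\textit{An invariant of $\U(t)$.}
Let $0<t\leq1$. For each $i$ and each small component $C_i$ of $U_i(t)$, choose a \emph{marker} $q_i(C_i)\in\R^n$ such that $\|x-q_i(C_i)\|\leq2$ for all $x\in C_i$. Any point of $C_i$ will do. Define
\begin{equation}\label{eq:I}
 J(t)=\sum_C m_t(C)\,\omega\bigl(q_0(C_0),\ldots,q_n(C_n)\bigr),
\end{equation}
where $C$ runs over the tuples of small components. In a nonzero term, $W(C)$ is nonempty and the convex hull of the markers contains $0$. Consequently
\begin{equation}\label{eq:near}
 W(C)\subset B_2\quad\text{and}\quad C_0,\ldots,C_n\subset B_4.
\end{equation}
By Lemma~\ref{lem:weights}(a), only a finite family of tuples can contribute, and this family can be fixed independently of the markers.

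We check that $J(t)$ does not depend on the markers. It suffices to move one of them, say that of $C_0$, from $q$ to $q'$. By \eqref{eq:cocycle}, the change in $J(t)$ is
\[
 \sum_{j=1}^n\ \sum_{C_1,\ldots,C_n\text{ small}}m_t(C)\,
 \omega\bigl(q,q',q_1(C_1),\ldots,\widehat{q_j(C_j)},\ldots,q_n(C_n)\bigr).
\]
These sums are finite because $C_0$ is bounded. In the $j$th sum, the factor $\omega$ does not depend on $C_j$. By (i) and Lemma~\ref{lem:weights}(b), a component $C_j$ that is not small gives weight zero. So the sum of the weights over the small $C_j$ vanishes by Lemma~\ref{lem:weights}(c), and the change is zero.

\medskip\noindent\textit{One step of thickening.}
Let $0<t\leq1-\eta$, and choose markers for $\U(t+\eta)$. For a component $C_i$ of $U_i(t)$, let $C_i^+$ be the component of $U_i(t+\eta)$ containing it. If $C_i^+$ is small, give $C_i$ the marker of $C_i^+$. Choose the remaining markers freely.

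By Lemma~\ref{lem:weights}(d), $J(t+\eta)$ is the part of the sum \eqref{eq:I} over the tuples for which all the $C_i^+$ are small. In every nonzero term of \eqref{eq:I}, the $C_i$ are essential and lie in $B_4$, so all the $C_i^+$ are small by (ii). Hence $J(t+\eta)=J(t)$, and therefore $J(\eta)=J(1)$.

\medskip\noindent\textit{The value $J(1)$.}
A point of $E_i(1)$ would be the center of a closed unit ball inside $A_i$, and such a ball realizes $d_i$. So $\U(1)$ has no essential components, and $J(1)=0$.

\medskip\noindent\textit{The value $J(\eta)$.}
Choose $p$ for $\U(\eta)$ so that the closed support of $p_i$ lies in $U_i(\eta)$. Only finitely many components of $U_i(\eta)$ meet this support inside $B_5$, and they are small by (iii). Let $C_i(x)$ be the component of $x$ in $U_i(\eta)$, and define a continuous map on $B_5$ by
\[
 g(x)=\sum_{i:\,p_i(x)>0}p_i(x)\,q_i(C_i(x)).
\]
Then $\|g(x)-x\|\leq2$. The linear homotopy to the identity gives $\deg(g,\operatorname{int}B_5,w)=1$ whenever $\|w\|<1$.

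Take $w=\gamma(\varepsilon)$ with $\varepsilon>0$ so small that $\|w\|<1$ and the following holds for the finitely many markers used in $g$: the point $w$ avoids the affine hull of any $n$ of them, and it lies in the convex hull of $n+1$ of them exactly when their value of $\omega$ is $1$. Every $x\in g^{-1}(w)$ then satisfies
\begin{equation}\label{eq:full}
 \|x\|<3\quad\text{and}\quad p_0(x),\ldots,p_n(x)>0.
\end{equation}

Let $\mathcal T$ be the finite family of tuples $C$ such that $W(C)$ contains a point satisfying \eqref{eq:full}. The sets $W(C)$, $C\in\mathcal T$, lie in $\operatorname{int}B_5$ and cover $g^{-1}(w)$. A tuple contributing to $J(\eta)$ belongs to $\mathcal T$, by \eqref{eq:near} and because $W(C)$ meets $p^{-1}(b)$.

For $C\in\mathcal T$ we have $g=L\circ p$ on $\overline{W(C)}$, where $L$ is the affine map with $L(e_i)=q_i(C_i)$. If the value of $\omega$ for $C$ is $0$, then $w\notin L(\Delta)$ and $\deg(g,W(C),w)=0$. If it is $1$, then $L$ is an isomorphism and $L^{-1}(w)$ is interior to $\Delta$, so \eqref{eq:boundary} gives $\deg(g,W(C),w)=m_\eta(C)$. By additivity $J(\eta)=1$. This contradicts $J(\eta)=J(1)=0$.
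\end{proof}

\section{Discussion}

Some regularity is needed in Theorem~\ref{thm:main}, since $S^n$ can be divided into two sets without antipodal pairs. For a cover by $n+1$ arbitrary sets, passing to closures shows that the distances realized by one of the sets are dense in $[0,\pi]$. We do not know whether, for $n\geq2$, one set must realize every $d\in(0,\pi)$, even if the sets are Borel. Our argument needs the first cover $\U(\eta)$ to have no symmetric components, and this is where closedness is essential to it.

Hopf proved his theorem for all closed Riemannian manifolds. If $n+1$ closed sets cover such a manifold of dimension $n$, must one of them realize all distances up to the injectivity radius? The two invariants used here rely on the antipodal map and on global coordinates, respectively, so neither applies directly.

\begin{thebibliography}{99}

\bibitem{AKV}
A.~Akopyan, R.~Karasev and A.~Volovikov,
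Borsuk--Ulam type theorems for metric spaces, arXiv:1209.1249.

\bibitem{Borsuk}
K.~Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are,
\emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger,
\emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CV}
D.~Cherkashin and V.~Voronov,
Exact chromatic numbers of small spheres, arXiv:2611.38307.

\bibitem{Dold}
A.~Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{EILM}
D.~Ellis, M.-R.~Ivan, I.~Leader and J.~M.~Mackay,
Antipodal paths in covers of spheres, arXiv:2607.13964.

\bibitem{Hadwiger}
H.~Hadwiger, Ein \"Uberdeckungssatz f\"ur den Euklidischen Raum,
\emph{Portugaliae Math.} 4 (1944), 140--144.

\bibitem{Hopf}
H.~Hopf, Eine Verallgemeinerung bekannter Abbildungs- und \"Uberdeckungss\"atze,
\emph{Portugaliae Math.} 4 (1944), 129--139.

\bibitem{Larman}
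D.~G.~Larman, On the realization of distances within coverings of an $n$-sphere,
\emph{Mathematika} 14 (1967), 203--206.

\bibitem{LR}
D.~G.~Larman and C.~A.~Rogers,
The realization of distances within sets in Euclidean space,
\emph{Mathematika} 19 (1972), 1--24.

\bibitem{LS}
L.~Lusternik and L.~Schnirelmann,
\emph{Topological Methods in Variational Problems} (in Russian), Moscow, 1930.

\bibitem{Musin}
O.~R.~Musin, Homotopy invariants of covers and KKM type lemmas,
\emph{Algebr. Geom. Topol.} 16 (2016), 1799--1812.

\bibitem{Raiskii}
D.~E.~Raiskii, Realization of all distances in a decomposition of the space $R^n$ into $n+1$ parts,
\emph{Math. Notes} 7 (1970), 194--196.

\end{thebibliography}
\end{document}
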